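\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}{\endinnercustomthm}
\newtheorem{innercustomcor}{Corollary}
\newenvironment{customcor}[1]
  {\renewcommand\theinnercustomcor{#1}\innercustomcor}{\endinnercustomcor}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\title[Exceptional sequences and forests: a short proof]{Exceptional sequences and forests:\\ a short proof of the Igusa--Sen theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

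\begin{document}

\begin{abstract}
Igusa and Sen proved that inclusion of supports gives a bijection from complete exceptional sequences for linearly oriented $A_n$ to rooted labeled forests, and that the forest shows which terms are relatively projective and which are relatively injective. We deduce both statements from a single recursion: removing the last term of the sequence corresponds to removing the largest vertex of the forest. The only homological computation is a two-term injective resolution. The proof uses neither the enumeration of exceptional sequences nor Auslander--Reiten theory.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Complete exceptional sequences of type $A_n$ are counted by $(n+1)^{n-1}$ \cite{Seidel}, and so are rooted forests on $n$ labeled vertices. For the quiver $Q:1\to2\to\cdots\to n$, Igusa and Sen \cite{IS} gave a bijection between these sets which also detects homological properties of the terms. The purpose of this note is to give a short proof of their result.

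Let $K$ be any field. Modules are finite dimensional representations of $Q$ over $K$, taken up to isomorphism, and $\Ext$ means $\Ext^1$. For a module $Z$, let $Z^\perp$ be the full subcategory of those $X$ with $\Hom(Z,X)=0=\Ext(Z,X)$, and let ${}^\perp Z$ consist of those $X$ with $Z\in X^\perp$. A \emph{complete exceptional sequence} is a list $E_\ast=(E_1,\dots,E_n)$ of rigid indecomposable modules with $E_i\in E_j^\perp$ whenever $i<j$. The term $E_i$ is \emph{relatively projective} if it is projective in $(E_{i+1}\oplus\cdots\oplus E_n)^\perp$, and \emph{relatively injective} if it is injective in ${}^\perp(E_1\oplus\cdots\oplus E_{i-1})$.

The main theorem of \cite{IS} has two parts. We keep the lettering of that paper.

\begin{customthm}{A1}\label{A1}
(Theorem \ref{thm: bijection}) Order the labels $1,\dots,n$ of a complete exceptional sequence by inclusion of the supports of its terms. The Hasse diagram is a rooted forest, with the maximal elements as roots. Every rooted forest on $\{1,\dots,n\}$ arises in this way from exactly one complete exceptional sequence.
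\end{customthm}

\begin{customthm}{A2}\label{A2}
(Theorem \ref{thm: rel proj}) The term $E_i$ is relatively projective if and only if $i$ is a root of this forest or is smaller than its parent. It is relatively injective if and only if $i$ is a root or is larger than its parent.
\end{customthm}

We also prove the two consequences drawn in \cite{IS}.

\begin{customcor}{B}\label{B}
(Corollary \ref{cor: either}) Each term is relatively projective or relatively injective, and some term has both properties.
\end{customcor}

\begin{customthm}{C}\label{C}
(Theorem \ref{thm: generating function}) Give a complete exceptional sequence the weight $a^pb^qc^r$ if $p$ of its terms are only relatively projective, $q$ are only relatively injective and $r$ are both. The sum of the weights is
\[
	c\prod_{j=1}^{n-1}\bigl(ja+(n-j)b+c\bigr).
\]
\end{customthm}

The idea of the proof is as follows. We write supports as half-open intervals $(x,y]$ in $\{0,\dots,n\}$. A sequence is then exceptional exactly when no term separates the two ends of an earlier term. So the last term splits the others into an inner and an outer exceptional sequence. To reassemble them we must choose the place where the inner one is inserted into the outer one. In the same way, the vertex $n$ splits a forest into its descendants and the remaining vertices, and to reassemble them we must choose the parent of $n$. A pigeonhole argument matches the places with the parents, which gives Theorem \ref{A1}. Relative projectivity is unchanged by the splitting, so Theorem \ref{A2} has to be checked only for the last term.

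The proof of Theorem \ref{A1} in \cite{IS} works from the roots down. It attaches modules to a forest by means of filtrations, shows that they form an exceptional sequence by following submodules, quotients and extensions along paths in the forest, and obtains bijectivity from the known sizes of the two sets. For Theorem \ref{A2} it treats three kinds of vertices separately, constructing auxiliary objects of perpendicular categories with the help of the Auslander--Reiten translate. None of these steps is needed here. A second route to Theorem \ref{A1}, also described in \cite{IS}, passes through chord diagrams (see \cite{Araya}, \cite{GIMO}) and the planar duality of Goulden and Yong \cite{GY}. It does not address Theorem \ref{A2}. Chen and Igusa \cite{CI} later showed, over any finite dimensional hereditary algebra, that every term is relatively projective or relatively injective, and they characterized by supports the terms which are both. Their arguments use almost split sequences and braid moves. An analogue of Theorem \ref{A2} for tubes is in \cite{IS2}.

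Several of our ingredients are known. Passing to the perpendicular category of the last term is the standard way to count exceptional sequences \cite{Seidel}, \cite{ONSFR}, and Igusa \cite{Ig} uses it to count relatively projective terms. Lemma \ref{lem: basic}(1) is in \cite{IS}. The statement of Lemma \ref{lem: basic}(3) corresponds to the ``gaps'' of \cite{IS} and to a property of the regions of an arch diagram used by Irving and Rattan \cite{IR}. What we add is the observation that the counting recursion is compatible with the Hasse diagram, so that it proves Theorems \ref{A1} and \ref{A2} directly. The forest enumeration behind Theorem \ref{C} is due to E\u{g}ecio\u{g}lu and Remmel \cite{ER} (see also \cite{GS}), and we include a version of their bijection for completeness.

Section \ref{sec: intervals} translates the definitions into statements about intervals. Section \ref{sec: forests} proves the theorems.

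\section{Exceptional sequences of intervals}\label{sec: intervals}

Let $B$ be a nonempty finite linearly ordered set. An \emph{interval} of $B$ is a subset
\[
	(x,y]=\{t\in B: x<t\le y\}
\]
where $x<y$ are points of $B$, called its \emph{ends}. We say that an interval \emph{separates} two points if it contains exactly one of them. In particular, every interval separates its own ends.

The indecomposable representations of $Q$ correspond to the intervals of $\{0,1,\dots,n\}$: put $K$ at each vertex of the interval, identity maps between these, and $0$ elsewhere. We use the same symbol for the module and for its support.

\begin{lem}\label{lem: Hom Ext}
Let $Z$ and $X=(x,y]$ be indecomposable modules.
\begin{enumerate}
\item $X\in Z^\perp$ if and only if $Z$ does not separate $x$ and $y$.
\item $\Ext(Z,X)\ne0$ if and only if $x\in Z$ and $y\notin Z$. In particular, $X$ is rigid.
\end{enumerate}
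\end{lem}

\begin{proof}
Let $I_t=(0,t]$ be the indecomposable injective module at the vertex $t$, and put $I_0=0$ and $Z_0=0$. Apply $\Hom(Z,-)$ to the resolution $0\to X\to I_y\to I_x\to0$. Since $\Hom(Z,I_t)=Z_t^\ast$, we get an exact sequence
\[
	0\to\Hom(Z,X)\to Z_y^\ast\to Z_x^\ast\to\Ext(Z,X)\to0
\]
whose middle map is dual to the structure map $Z_x\to Z_y$. It is bijective if $Z$ contains both or neither of $x,y$. It is $K\to0$ if $Z$ contains only $y$, and $0\to K$ if $Z$ contains only $x$.
\end{proof}

For the induction we need to allow arbitrary sets of points and of labels.

\begin{defn}\label{def: sequence}
Let $L$ be a finite set of integers. An \emph{exceptional sequence on $B$ with labels $L$} is a family $E_\ast=(E_i)_{i\in L}$ of intervals of $B$ such that $E_j$ does not separate the ends of $E_i$ when $i<j$. It is \emph{complete} if $|L|=|B|-1$. We identify two sequences with the same labels if they correspond under an order isomorphism of their sets of points.

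A \emph{witness} for $i\in L$ is a pair of points $x<y$ of $B$, with $x\in E_i$ and $y\notin E_i$, which is not separated by any $E_j$ with $j>i$.
\end{defn}

By Lemma \ref{lem: Hom Ext}, the complete exceptional sequences with labels $\{1,\dots,n\}$ are precisely those of the introduction.

\begin{lem}\label{lem: witness}
A term $E_i$ of a complete exceptional sequence $(E_1,\dots,E_n)$ is relatively projective if and only if $i$ has no witness.
\end{lem}

\begin{proof}
Perpendicular categories over a hereditary algebra are closed under summands, kernels, cokernels and extensions \cite[Proposition 1.1]{GL}. So $E_i$ is projective in $(E_{i+1}\oplus\cdots\oplus E_n)^\perp$ if and only if this category contains no indecomposable $X=(x,y]$ with $\Ext(E_i,X)\neq0$. By Lemma \ref{lem: Hom Ext}, such an $X$ is the same thing as a witness for $i$.
\end{proof}

\section{Rooted labeled forests}\label{sec: forests}

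We record a rooted forest on $L$ by its parent function $\rho:L\to L\cup\{\infty\}$, where $\rho(i)=\infty$ means that $i$ is a root. The functions which occur are those without cycles, a fixed point being counted as a cycle. The inequality $\rho(i)>i$ says that $i$ is a root or is smaller than its parent.

\subsection{The forest of an exceptional sequence}

\begin{lem}\label{lem: basic}
Let $E_\ast$ be an exceptional sequence on $B$ with labels $L$.
\begin{enumerate}
\item The terms are distinct, and any two are nested or disjoint.
\item $|L|\le|B|-1$.
\item For $t\in B$, let $\gamma(t)$ be the label of the smallest term containing $t$, or $\infty$ if no term contains $t$. If $E_\ast$ is complete, then $\gamma:B\to L\cup\{\infty\}$ is a bijection.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Two intervals which are neither nested nor disjoint have the form $(x,y]$, $(u,v]$ with $x<u<y<v$. Each separates the ends of the other, so neither can be the later term. The same applies to two equal intervals.

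(2) Introduce the terms one at a time, in decreasing order of labels, and call two points equivalent if no term introduced so far separates them. At first there is one class. Each new term splits the class which contains its two ends. So we finish with at least $|L|+1$ classes.

(3) If $|B|=|L|+1$, the final classes are single points. By (1), the terms containing $t$ form a chain, which consists of $E_{\gamma(t)}$ and all terms containing it, or is empty if $\gamma(t)=\infty$. So points with the same image under $\gamma$ are equivalent, and hence equal. Thus $\gamma$ is an injection between sets of the same size.
\end{proof}

By (1), the terms properly containing $E_i$ form a chain. Let $\rho(i)$ be the label of the smallest of them, or $\infty$ if there is none. The Hasse diagram of the terms under inclusion is therefore the rooted forest $\rho$. We call it the \emph{forest of} $E_\ast$.

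\subsection{Removing the last term}

Let $L\ne\emptyset$ and $\ell=\max L$. Consider the following data:
\begin{itemize}
\item a decomposition $L\setminus\{\ell\}=L'\sqcup L''$, where either set may be empty;
\item complete exceptional sequences $E'_\ast$ on $B'$ with labels $L'$ and $E''_\ast$ on $B''$ with labels $L''$;
\item a point $u\in B''$.
\end{itemize}
Form the ordered set $B=B'\sqcup B''$ by inserting $B'$ into $B''$ as a block, immediately after $u$. Regard each term of $E'_\ast$ and of $E''_\ast$ as the interval of $B$ with the same ends, and add the term
\[
	E_\ell=B'=(u,\max B'].
\]
We call the resulting family $E_\ast$ the \emph{splice} of the data, and we call $B'$ and $B''$ the two \emph{parts} of $B$. An interval with ends in $B'$ misses $B''$, and an interval with ends in $B''$ contains all of $B'$ or none of it. Therefore:
\begin{itemize}
\item[$(\ast)$] Two points in the same part are separated only by terms coming from that part, and by the same ones as before the insertion.
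\end{itemize}

\begin{lem}\label{lem: splice}
Splicing is a bijection from the set of such data to the set of complete exceptional sequences with labels $L$.
\end{lem}

\begin{proof}
A splice is exceptional by $(\ast)$, and it is complete since $|B|=|L'|+|L''|+2=|L|+1$.

Conversely, let $E_\ast$ be a complete exceptional sequence on $B$ with last term $E_\ell=(u,v]$. We are forced to take $B'=E_\ell$, $B''=B\setminus E_\ell$ and the point $u\in B''$. Since $E_\ell$ does not separate the ends of any other term, each of them has both ends in $B'$ or both ends in $B''$. This determines $L'$, $L''$ and exceptional sequences $E'_\ast$, $E''_\ast$ on $B'$, $B''$. Lemma \ref{lem: basic}(2) gives $|L'|\le|B'|-1$ and $|L''|\le|B''|-1$. Since $|L'|+|L''|=|B|-2$, both are equalities. So $E'_\ast$ and $E''_\ast$ are complete.
\end{proof}

Let $u^+$ be the successor of $u$ in $B''$, where the successor of $\max B''$ is taken to be $\min B''$. Let $\gamma''$ be the bijection of Lemma \ref{lem: basic}(3) for $E''_\ast$.

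\begin{lem}\label{lem: forest of splice}
The forest of the splice is obtained from the forests of $E'_\ast$ and $E''_\ast$ by making $\ell$ the parent of every root of the first and putting $\rho(\ell)=\gamma''(u^+)$.
\end{lem}

\begin{proof}
Inclusion of intervals depends only on the order of their ends, so it is unchanged within $E'_\ast$ and within $E''_\ast$. The terms of $E'_\ast$ are properly contained in $E_\ell$. A term $(x,y]$ of $E''_\ast$ properly contains $E_\ell$ if $x\le u<y$, and is disjoint from $E_\ell$ otherwise. Finally, $x\le u<y$ holds if and only if $u^+\in(x,y]$. (When $u=\max B''$, both conditions fail.)
\end{proof}

\begin{thm}[Theorem \ref{A1}]\label{thm: bijection}
Every rooted forest on $L$ is the forest of exactly one complete exceptional sequence with labels $L$.
\end{thm}

\begin{proof}
We use induction on $|L|$. For $L=\emptyset$ there is one forest and one sequence, the empty sequence on a single point. Otherwise, let $\rho$ be a forest on $L$. By Lemmas \ref{lem: splice} and \ref{lem: forest of splice}, the complete sequences with forest $\rho$ correspond to the data satisfying three conditions:
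\begin{enumerate}
\item $L'$ is the set of proper descendants of $\ell$;
\item the forests of $E'_\ast$ and $E''_\ast$ are those induced by $\rho$ on $L'$ and $L''$;
\item $\gamma''(u^+)=\rho(\ell)$.
\end{enumerate}
Condition (1) fixes $L'$ and $L''$, and then $\rho(\ell)\in L''\cup\{\infty\}$. By induction, exactly one pair $E'_\ast,E''_\ast$ satisfies (2). By Lemma \ref{lem: basic}(3), exactly one point $u$ satisfies (3).
\end{proof}

\begin{eg}\label{eg: A5}
Figure \ref{fig: A5} shows the sequence
\[
	(E_1,\dots,E_5)=\bigl((1,3],\ (4,5],\ (1,2],\ (0,5],\ (0,3]\bigr)
\]
and its forest. The inner sequence has points $B'=\{1,2,3\}$ and labels $L'=\{1,3\}$. The outer one has points $B''=\{0,4,5\}$ and labels $L''=\{2,4\}$. Here $u=0$ and $u^+=4$. The smallest outer term containing $u^+$ is $E_4$, so the vertex $5$ has parent $4$.
\end{eg}

\begin{figure}[htbp]
\begin{center}
\begin{tikzpicture}[scale=1.15]
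\draw[thick] (1,0) arc (180:0:1);
\draw[thick] (4,0) arc (180:0:.5);
\draw[thick] (1,0) arc (180:0:.5);
\draw[thick] (0,0) arc (180:0:2.5);
\draw[thick,dashed] (0,0) arc (180:0:1.5);
\foreach \x/\y/\z in {2/1/1,4.5/.5/2,1.5/.5/3,2.5/2.5/4,1.5/1.5/5}
  \node[fill=white,inner sep=1pt] at (\x,\y) {\scriptsize $E_{\z}$};
\foreach \x in {0,4,5} \draw[fill=black] (\x,0) circle[radius=2pt];
\foreach \x in {1,2,3} \draw[fill=white] (\x,0) circle[radius=2pt];
\foreach \x in {0,...,5} \node at (\x,-.35) {$\x$};
\begin{scope}[xshift=8cm,every node/.style={draw,circle,thick,inner sep=2.5pt}]
\node (n4) at (0,2.5) {4};
\node (n5) at (-.7,1.6) {5};
\node (n2) at (.7,1.6) {2};
\node (n1) at (-.7,.7) {1};
\node (n3) at (-.7,-.2) {3};
\draw[thick] (n2)--(n4)--(n5)--(n1)--(n3);
\end{scope}
\end{tikzpicture}
\caption{Each term in Example \ref{eg: A5} is drawn as an arc joining its ends. The points of $B'$ are white and those of $B''$ are black.}
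\label{fig: A5}
\end{center}
\end{figure}

\subsection{Relatively projective and injective terms}

\begin{thm}[Theorem \ref{A2}]\label{thm: rel proj}
Let $(E_1,\dots,E_n)$ be a complete exceptional sequence with forest $\rho$.
\begin{enumerate}
\item $E_i$ is relatively projective if and only if $\rho(i)>i$.
\item $E_i$ is relatively injective if and only if $\rho(i)<i$ or $\rho(i)=\infty$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) By Lemma \ref{lem: witness}, it suffices to show that, in a complete exceptional sequence with any label set $L$, a label $i$ has no witness if and only if $\rho(i)>i$. We use induction on $|L|$. There is nothing to prove for $L=\emptyset$, so write the sequence as a splice.

A witness for $\ell$ is any pair $x<y$ with $x\in B'$ and $y\in B''$. There is none exactly when $u=\max B''$, that is, when $u^+=\min B''$. Since $\gamma''$ is injective and sends $\min B''$ to $\infty$, this is equivalent to $\rho(\ell)=\infty$, and hence to $\rho(\ell)>\ell$.

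Now let $i<\ell$. A witness for $i$ is not separated by $E_\ell$, so it lies in one part. By $(\ast)$, the witnesses for $i$ in $E_\ast$ are therefore exactly its witnesses in whichever of $E'_\ast,E''_\ast$ has the label $i$. The condition $\rho(i)>i$ is also the same in $E_\ast$ as in that sequence: by Lemma \ref{lem: forest of splice}, splicing either keeps the parent of $i$ or changes it from $\infty$ to $\ell>i$. So the claim for $i$ holds by induction.

(2) Vector space duality, followed by reversal of the vertices of $Q$, is an exact contravariant self-equivalence $D$ of the module category with $D(x,y]=(n-y,n-x]$. It preserves inclusion of supports. So $(DE_n,\dots,DE_1)$ is a complete exceptional sequence whose forest is that of $E_\ast$ with each label $i$ replaced by $n+1-i$. As $D$ takes ${}^\perp Z$ to $(DZ)^\perp$, the term $E_i$ is relatively injective if and only if $DE_i$ is relatively projective. Now apply (1).
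\end{proof}

Thus the roots have both properties and every other vertex has exactly one. A nonempty forest has a root, so we obtain the following.

\begin{cor}[Corollary \ref{B}]\label{cor: either}
Each term of a complete exceptional sequence for $Q$ is relatively projective or relatively injective, and some term has both properties.\qed
\end{cor}

\subsection{The generating function}

\begin{thm}[Theorem \ref{C}]\label{thm: generating function}
With $p,q,r$ as in the introduction, the sum of $a^pb^qc^r$ over all complete exceptional sequences for $Q$ is $c\prod_{j=1}^{n-1}(ja+(n-j)b+c)$.
\end{thm}

\begin{proof}
For any function $f:\{1,\dots,n\}\to\{1,\dots,n,\infty\}$, give $i$ the weight $a$ if $i\le f(i)\le n$, the weight $b$ if $f(i)<i$, and the weight $c$ if $f(i)=\infty$. Let the weight of $f$ be the product of these. By Theorems \ref{thm: bijection} and \ref{thm: rel proj}, the sum in question is the total weight of all forests. The stated product is the total weight of all functions with $f(1)=\infty$, the $j$th factor recording the choice of $f(n+1-j)$. We match these two sets by the method of \cite{ER}.

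Given $f$ with $f(1)=\infty$, let $m_1<\cdots<m_s$ be the least elements of its cycles, and let $m_0=1$, which lies on no cycle. Put
\begin{equation}\label{eq: ER}
	\rho(m_{k-1})=f(m_k)\quad(1\le k\le s),\qquad \rho(m_s)=\infty,
\end{equation}
and $\rho=f$ elsewhere. This opens the cycles and joins them into a path from $1$ to $\infty$, which runs through the $k$th cycle from $f(m_k)$ to $m_k$. So $\rho$ is a forest, and $m_0,\dots,m_s$ are the vertices on this path which are smaller than all later ones.

Conversely, in any forest $\rho$ this last property picks out vertices $1=m_0<\cdots<m_s$ on the path from $1$ to its root $m_s$. Define $f$ by \eqref{eq: ER}, with $f(1)=\infty$ and $f=\rho$ elsewhere. This closes the stretch after $m_{k-1}$, up to and including $m_k$, into a cycle with least element $m_k$, and it creates no other cycles. So $f\mapsto\rho$ is a bijection. It preserves weights: since $m_{k-1}<m_k\le f(m_k)\le n$, the vertices $m_0,\dots,m_s$ contribute $a^sc$ to both $f$ and $\rho$.
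\end{proof}

\begin{rem}
Putting $a=b=c=1$ shows that $Q$ has $(n+1)^{n-1}$ complete exceptional sequences. This count is an input to the proof in \cite{IS}, whereas here it is a consequence.
\end{rem}

\end{document}
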